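\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\AC}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hm}{\operatorname{H}}
\newcommand{\CZ}{\mu_{\scriptscriptstyle\mathrm{CZ}}}

\begin{document}

\title[Periodic orbits under the quantum limit]{A determinant count of periodic orbits under the quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kerman's lower bound for the number of periodic orbits of a short Hamiltonian path which does not minimize the positive Hofer length. The bound comes from one determinant, and no Morse or Floer complex is used. Over any field, all but one of the orbits exist whether or not the path minimizes length. This observation accounts for the torsion in Kerman's bound and improves on it.
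\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\om)$ be a closed connected symplectic manifold of dimension $2n$. For an $\om$-compatible almost complex structure $J$, write $\hbar(J)\in(0,\infty]$ for the least area of a nonconstant $J$-holomorphic sphere. The \emph{quantum limit} is $\hbar=\sup_J\hbar(J)$. The main theorem of Kerman's paper \cite{ke} finds many periodic orbits for a Hamiltonian path which is shorter than $\hbar$ and can be shortened further. Our purpose is to prove that theorem more simply.

\subsection{Definitions}

Our conventions are those of \cite{ke}. Put $S^1=\R/\Z$. A Hamiltonian $H\colon S^1\times M\to\R$ has a vector field $X_H$, given by $\om(X_H,\cdot)=-dH_t$, and a flow $\phi^t_H$. We normalize Hamiltonians by $\int_MH_t\,\om^n=0$ and set
$$
\|H\|^+=\int_0^1\max_MH_t\,dt,\qquad \|H\|^-=-\int_0^1\min_MH_t\,dt,
$$
and $\|H\|=\|H\|^++\|H\|^-$. Write $G\sim H$ if the paths $\phi^t_G$ and $\phi^t_H$, $t\in[0,1]$, are homotopic with fixed endpoints. The path $\phi^t_H$ {\bf minimizes the positive Hofer length in its homotopy class} if $\|G\|^+\geq\|H\|^+$ whenever $G\sim H$.

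By an {\bf orbit} we mean a contractible $1$-periodic orbit of $X_H$. If all orbits are nondegenerate, then there are finitely many, and $H$ is called a {\bf Floer Hamiltonian}. An orbit $x$ with a spanning disk $w$ has an action
$$
\AC_H(x,w)=\int_0^1H(t,x(t))\,dt-\int w^*\om
$$
and a Conley--Zehnder index $\CZ(x,w)$. At a critical point of a $C^2$-small Morse function, with the constant disk, $\CZ$ is the Morse index minus $n$. Let $N(H)$ be the number of orbits $x$ having a spanning disk $w$ with
\begin{equation}\label{window}
-n\leq\CZ(x,w)\leq n\quad\text{and}\quad-\|H\|^-\leq\AC_H(x,w)<\|H\|^+.
\end{equation}

\subsection{Results}

As in \cite{ke}, $\rk\Hm_*(M;\Z)$ is the minimal number of generators of the abelian group $\Hm_*(M;\Z)$, torsion included.

\begin{Theorem}[{\cite[Theorem 1.1]{ke}}]\label{main}
Suppose $H$ is a Floer Hamiltonian with $\|H\|<\hbar$ whose path does not minimize the positive Hofer length in its homotopy class. Then $N(H)\geq\rk\Hm_*(M;\Z)$.
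\end{Theorem}

We deduce this from a stronger statement, which involves only fields.

\begin{Theorem}\label{fields}
Suppose $H$ is a Floer Hamiltonian with $\|H\|<\hbar$.
\begin{enumerate}
\item[(a)] For every field $\F$, we have $N(H)\geq\dim\Hm_*(M;\F)-1$.
\item[(b)] If $\phi^t_H$ does not minimize the positive Hofer length in its homotopy class, then $N(H)\geq\dim\Hm_*(M;\Q)$.
\end{enumerate}
\end{Theorem}

If the homology of $M$ has torsion, then (a) alone gives the conclusion of Theorem \ref{main}, with no assumption about minimality. It gives more if the torsion subgroup is not cyclic.

\subsection{The method and earlier work}

We record the Floer caps through given cycles in two matrices $L$ and $R$, where the columns of $L$ and the rows of $R$ are indexed by orbits. The product $LR$ counts spheres, and this shows that $\det(LR)\neq0$. Hence $L$ has many nonzero columns.

The framework of caps with bounded curvature is Kerman's. It builds on the caps of Piunikhin, Salamon and Schwarz \cite{pss} and on Chekanov's use of Floer theory below the bubbling threshold \cite{ch}. The link between curvature and Hofer length goes back to Polterovich \cite{po} and Entov \cite{en}. That a matrix of the form ``identity plus higher order terms'' is nonsingular is a familiar device in proofs of the Arnold conjecture, see \cite{fo}.

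Three parts of the proof in \cite{ke} disappear. The Morse complex, the hybrid moduli spaces and the chain homotopy are replaced by an intersection number. The transport of caps by Hamiltonian loops \cite[Propositions 2.6 and 2.7]{ke} is replaced by Example \ref{left}. Finally, (a) removes the need to count orbits using $\Z$-modules.

We quote the classical transversality, compactness and gluing theorems, in situations where no sphere can bubble. For (b) only, we also quote the fact that rational Gromov--Witten invariants do not depend on the almost complex structure. The same fact underlies the nonsqueezing theorem for quasicylinders used in \cite{lm,mcsl}. It is not invoked in \cite{ke}, but the step which it replaces there rests on an incorrect identity (see Remark \ref{scaling}). Filtered Floer homology over $\Z$ has recently been built for all closed symplectic manifolds by Bai and Xu \cite{bx}, through a virtual perturbation of all the Floer moduli spaces. We need no such theory.

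\section{Counting Floer caps}

In this section $H$ is a Floer Hamiltonian with $\|H\|<\hbar$.

\subsection{Starting data}

Choose a compatible $J^0$ and a number $e$ with $\|H\|<e<\hbar(J^0)$. By Gromov compactness, $J^0$ has a contractible neighborhood $\UU$, in the space of compatible structures, none of whose members has a nonconstant holomorphic sphere of area at most $e$. By \cite{fhs}, there is a loop $J^H_t$ in $\UU$ for which the Floer cylinders between orbits of $H$ are regular. In particular, every $s$-dependent Floer cylinder has index at least one.

Fix a smooth triangulation of $M$ whose $(2n-1)$-skeleton misses the finitely many constant orbits. Simplices are taken to be open and oriented.

A {\bf triple} $\Gamma=(F,K,J)$ consists of functions $F,K$ on $\R\times S^1\times M$ and a family $J_{s,t}$ in $\UU$. Near each end of the cylinder it must equal either $(0,0,J^0)$ or $(H,0,J^H)$. An end of the first kind is a {\bf pole}. We call $\Gamma$ a {\bf left}, {\bf right} or {\bf closed} triple according as its poles are $-\infty$, $+\infty$ or both. Its curvature and its {\bf size} are
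$$
\kappa(F,K)=\p_sF-\p_tK+\om(X_K,X_F),\qquad |\Gamma|=\int_{\R\times S^1}\max_M\kappa\,ds\,dt.
$$

Fix a nondecreasing function $\eta(s)$ and a family $J_{s,t}$ in $\UU$ which equal $0$ and $J^0$ for $s\leq0$, and equal $1$ and $J^H_t$ for $s\geq1$.

\begin{Example}\label{right}
The right triple $\overline\Gamma=(\eta(-s)H,0,J_{-s,t})$ has size $\|H\|^-$.
\end{Example}

\begin{Example}\label{left}
Each $G\sim H$ gives a left triple $\Gamma_G$ of size $\|G\|^+$. Indeed, the loop $\phi^t_H(\phi^t_G)^{-1}$ is contractible. So there is a smooth family of Hamiltonian loops $\varrho_{s,t}$ which is the identity for $s\leq1$ and is this loop for $s\geq2$. Let $K$ and $F$ be the normalized functions generating $\varrho_{s,t}\phi^t_G$ in the $s$ and $t$ directions. They are $1$-periodic in $t$, and $(F,K)$ equals $(G,0)$ for $s\leq1$ and $(H,0)$ for $s\geq2$. Equality of mixed partial derivatives says that the Hamiltonian vector field of $\kappa(F,K)$ vanishes. Since $\kappa(F,K)$ has mean zero on $M$, it is zero \cite{ba}. Thus
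$$
\Gamma_G=(\eta(s)F,K,J)
$$
has curvature $\dot\eta(s)G$ and size $\|G\|^+$. For $G=H$ we take $\varrho_{s,t}$ to be the identity, so that $\Gamma_H=(\eta(s)H,0,J)$.
\end{Example}

A left triple $\Gamma_L$ and a right triple $\Gamma_R$ determine, for large $\rho$, a closed triple $\Gamma_L\#_\rho\Gamma_R$. It equals $\Gamma_L(s+\rho)$ for $s\leq0$ and $\Gamma_R(s-\rho)$ for $s\geq0$, and its size is $|\Gamma_L|+|\Gamma_R|$.

\subsection{Caps and spheres}

A {\bf solution} of a triple is a map $u\colon\R\times S^1\to M$ such that
$$
\p_su-X_K(u)+J(\p_tu-X_F(u))=0,\qquad E(u):=\int|\p_su-X_K|_J^2\,ds\,dt<\infty.
$$
It extends smoothly over the poles and converges to an orbit at any other end. Solutions of left, right and closed triples are called {\bf left caps}, {\bf right caps} and {\bf spheres}. A cap $u$ gives a spanning disk for its orbit, after $s$ is reversed in the case of a right cap. We write $\AC(u)$ and $\mu(u)$ for the resulting action and index. If a left cap $u$ and a right cap $v$ have the same orbit, their concatenation has area $\AC(v)-\AC(u)$.

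The energy density of a solution is
$$
\om(\p_su-X_K,\p_tu-X_F)=\om(\p_su,\p_tu)-\p_s(F\circ u)+\p_t(K\circ u)+\kappa\circ u.
$$
Integrating, we find for left caps $u$, right caps $v$ and spheres $w$ that
\begin{equation}\label{energy}
E(u)\leq|\Gamma|-\AC(u),\qquad E(v)\leq|\Gamma|+\AC(v),\qquad E(w)\leq|\Gamma|+\int w^*\om.
\end{equation}
In the same way, the action decreases along Floer cylinders.

\subsection{Standard facts}

We use three results of classical Floer theory, for which see \cite{fl,schw,pss} and \cite[Chapters 8 and 12]{ms}. Spaces of spheres carry their complex orientation, and spaces of caps are oriented coherently with it \cite{fh}.

\medskip\noindent{\bf Transversality.}
Call a triple {\bf regular} if the linearized operators of its solutions are onto and, for a left or right triple, evaluation at the pole is transverse to every simplex. Any triple can be made regular by an arbitrarily small change of $(F,K)$ supported in $|s|<1$. The analogous statement holds for paths of closed triples.

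A left cap $u$ has Fredholm index $n-\mu(u)$, and a right cap $v$ has index $n+\mu(v)$. Let $\sigma$ and $\tau$ be the simplices containing $u(-\infty)$ and $v(+\infty)$. For regular triples, the caps through these simplices form manifolds of local dimensions
$$
d(u)=\dim\sigma-n-\mu(u)\geq0,\qquad d(v)=\dim\tau-n+\mu(v)\geq0.
$$
A cap with $d=0$ is {\bf rigid}. It has a sign $\varepsilon=\pm1$ and satisfies $|\mu|\leq n$.

\medskip\noindent{\bf Compactness.}
Consider solutions $u_k$ of energy at most $e$, either for a convergent sequence of triples which agree outside a compact set, or for $\Gamma_L\#_{\rho_k}\Gamma_R$ with $\rho_k\to\infty$. By the choice of $\UU$, no sphere bubbles off. So a subsequence converges to a broken solution. This consists of a solution of the limiting triple, or of a left and a right cap, together with a finite chain of $s$-dependent Floer cylinders at the orbit ends. The values at the poles converge. For large $k$, $u_k$ is homotopic to the concatenation of the pieces, so areas and Fredholm indices add.

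\medskip\noindent{\bf Gluing.}
Let $u$ and $v$ be rigid caps with the same orbit for regular triples $\Gamma_L$ and $\Gamma_R$, passing through $\sigma$ and $\tau$. For large $\rho$, exactly one sphere of $\Gamma_L\#_\rho\Gamma_R$ near $(u,v)$ sends the poles to $\sigma\times\tau$. It is cut out transversally, and its sign is $\varepsilon(u)\varepsilon(v)$ times a sign depending only on $\dim\sigma$ and $\dim\tau$.

\subsection{Spheres of nonpositive area}

A closed triple $\Gamma$ is {\bf short} if $|\Gamma|<e$. Suppose $\Gamma$ is short and regular, and let $a\leq0$. By \eqref{energy} and compactness, its spheres of area $a$ form a finite union $\MM_a$ of closed oriented manifolds. Evaluation at a point of $S^2$ sends $[\MM_a]$ to a class $S_a\in\Hm_*(M;\Z)$. The point does not matter, since moving it gives a homotopy of evaluation maps. We say that $\Gamma$ is {\bf trivial over $\F$} if
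$$
S_0=[M]\quad\text{and}\quad S_a=0\ \text{ for all }a<0\qquad\text{in }\Hm_*(M;\F).
$$

The second half of the next lemma uses the following property of Gromov--Witten invariants \cite{fo,lt}; see also \cite[Theorem 1.1]{hs} and \cite[\S6]{hi}.

\medskip\noindent{\bf (GW)}
{\it Let $(X,\Omega)$ be a closed symplectic manifold and $B\in\Hm_2(X;\Z)$. There is a class $\mathrm{GW}_B\in\Hm_*(X;\Q)$ with this property. Let $I$ be any $\Omega$-tame almost complex structure for which every stable $I$-holomorphic map of genus zero in class $B$ is a regular embedded sphere. Then $\mathrm{GW}_B$ is represented by the evaluation map on the manifold of these spheres with one marked point.}

\begin{Lemma}\label{trivial}
Let $\Gamma$ be a short regular closed triple.
\begin{enumerate}
\item[(i)] If a path of short triples joins $\Gamma$ to $(0,0,J^0)$, then $\Gamma$ is trivial over every field.
\item[(ii)] In any case, $\Gamma$ is trivial over $\Q$.
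\end{enumerate}
\end{Lemma}

\begin{proof}
For $(0,0,J^0)$, the spheres of nonpositive area are the constant maps. They are regular and form a copy of $M$. In case (i), the spheres of area $a$ over a generic short path form a compact oriented cobordism, by \eqref{energy}. This proves (i).

For (ii) we pass to graphs, following Gromov \cite{gr}. Give $X=S^2\times M$ the almost complex structure $I$ which equals $J_{s,t}$ on the fibers and takes $\p_s+X_K$ to $\p_t+X_F$. Its holomorphic sections are the graphs of the spheres of $\Gamma$, and they are regular curves in $X$. A product symplectic form which is large enough on $S^2$ tames both $I$ and the product structure defined by $(0,0,J^0)$.

Let $B=[S^2]+A$, where $A\in\Hm_2(M;\Z)$ and $\om(A)=a\leq0$. A stable $I$-holomorphic map in class $B$ consists of one section and possibly some bubbles in fibers. A bubble has area greater than $e$. It would leave the section with area less than $-e$, and so with negative energy by \eqref{energy}. Hence there are no bubbles, and (GW) applies to $I$. For the same reason it applies to the product structure.

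Intersecting $\mathrm{GW}_B$ with a fiber therefore gives, for both triples, the class in $\Hm_*(M;\Q)$ swept out by the spheres in class $A$. Sum over $A$ with $\om(A)=a$.
\end{proof}

\begin{Remark}\label{scaling}
In the proof of \cite[Proposition 2.4]{ke}, a closed triple is deformed by multiplying $(F,K)$ by $\zeta\in[0,1]$, and its size is said to be multiplied by $\zeta$. In fact
$$
\kappa(\zeta F,\zeta K)=\zeta\,\kappa(F,K)+(\zeta^2-\zeta)\,\om(X_K,X_F).
$$
The last term vanishes if $K=0$. For a triple built from $G\sim H$, it depends on the whole homotopy between the two paths and is not controlled by $\|G\|^+$ and $\|H\|^-$. So this deformation need not stay below the quantum limit. This is the only reason that (GW) appears here. Whenever a short deformation does exist, (i) can replace (ii) below. We do not know whether one always exists.
\end{Remark}

\subsection{A lower bound for the number of orbits}

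\begin{Proposition}\label{rank}
Let $\Gamma_L$ and $\Gamma_R$ be regular left and right triples of sizes $\alpha$ and $\beta$, with $\alpha+\beta<e$. Assume that, for every large $\rho$, all small regular perturbations of $\Gamma_L\#_\rho\Gamma_R$ are trivial over $\F$. Let $C_1,\dots,C_m$ be simplicial cycles, each of pure dimension, which are independent in $\Hm_*(M;\F)$. Then at least $m$ distinct orbits have a rigid left cap $u$ such that $\AC(u)\geq-\beta$ and $u(-\infty)$ lies in the support of some $C_i$.
\end{Proposition}

\begin{proof}
By Poincar\'e duality there are simplicial cycles $D_1,\dots,D_m$ of pure dimension with $C_i\cdot D_j=\delta_{ij}$. For a cap $u$ and a chain $C$, let $C(u)\in\F$ be the coefficient in $C$ of the simplex containing the value of $u$ at its pole. Define matrices over the integral domain of finite sums $\sum c_aT^a$, with $a\in\R$ and $c_a\in\F$, by
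$$
L_{ix}=\sum_{\AC(u)\geq-\beta}\varepsilon(u)\,C_i(u)\,T^{-\AC(u)},\qquad
R_{xj}=\sum_{\AC(v)\leq\alpha}\varepsilon(v)\,D_j(v)\,T^{\AC(v)}.
$$
Here $u$ and $v$ run over the rigid left and right caps of the orbit $x$.

By \eqref{energy}, these caps have energy at most $\alpha+\beta<e$. A limit of such caps cannot break or pass through a smaller simplex, since either event would give a cap with $d<0$. The sums are therefore finite.

Fix $i$, $j$ and $a\leq0$. If $u$ and $v$ are caps with $\AC(v)-\AC(u)=a$, then \eqref{energy} gives
$$
-\beta\leq\AC(v)\leq\AC(u)\leq\alpha.
$$
So the restrictions on the actions exclude no such pair. The coefficient $c$ of $T^a$ in $(LR)_{ij}$ thus counts \emph{all} pairs of rigid caps $(u,v)$ with a common orbit and total area $a$, with weights $\varepsilon(u)\varepsilon(v)C_i(u)D_j(v)$.

Now consider the spheres of $\Gamma_L\#_\rho\Gamma_R$ of area $a$ and index $4n-\dim C_i-\dim D_j$ which send the two poles to the supports of $C_i$ and $D_j$. Their energy is less than $e$. As $\rho\to\infty$, any sequence of them has a subsequence converging to a left cap $u$ through some simplex $\sigma$, a chain of Floer cylinders of total index $\ell$, and a right cap $v$ through some simplex $\tau$. Additivity of the index gives
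$$
d(u)+d(v)+\ell+(\dim C_i-\dim\sigma)+(\dim D_j-\dim\tau)=0.
$$
All five terms are nonnegative, so they all vanish, and $(u,v)$ is one of the pairs counted by $c$. By gluing, for large $\rho$ these spheres correspond bijectively to those pairs and are cut out transversally. Their weighted count is then $\pm c$, and it is unchanged by a small perturbation which makes the triple regular.

After this perturbation, the count is the intersection number with $C_i\times D_j$ of the map $\MM_a\to M\times M$ given by evaluation at the two poles. The two evaluations are homotopic, so
$$
c=\pm\,S_a\cdot C_i\cdot D_j=\begin{cases}\pm\delta_{ij}&\text{if }a=0,\\ 0&\text{if }a<0.\end{cases}
$$
Hence $LR$ is a diagonal matrix of signs plus terms with positive powers of $T$. Its determinant has constant term $\pm1$. It follows that $L$ has rank $m$, and so has at least $m$ nonzero columns.
\end{proof}

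\section{Proof of Theorem \ref{fields}}

We prove the two parts together, with the following choices.
\begin{enumerate}
\item[(a)] Take $G=H$, and let $C_1,\dots,C_m$ represent a basis of $\bigoplus_{q<2n}\Hm_q(M;\F)$. These cycles lie in the $(2n-1)$-skeleton.
\item[(b)] Take $G\sim H$ with $\|G\|^+<\|H\|^+$, put $\F=\Q$, and let $C_1,\dots,C_m$ represent a basis of $\Hm_*(M;\Q)$.
\end{enumerate}
In each case we must show that $N(H)\geq m$.

Choose regular triples $\Gamma^k_L\to\Gamma_G$ and $\Gamma^k_R\to\overline\Gamma$ by perturbing $(F,K)$ in $|s|<1$. Their sizes satisfy $\alpha_k\to\|G\|^+$ and $\beta_k\to\|H\|^-$, so $\alpha_k+\beta_k<e$ for large $k$.

The triviality assumption of Proposition \ref{rank} holds in case (b) by Lemma \ref{trivial}(ii). In case (a) it holds for large $k$ by Lemma \ref{trivial}(i). To see this, first remove the perturbations linearly, which changes the size by a small amount, uniformly in $\rho$. This leads to $\Gamma_H\#_\rho\overline\Gamma$, which has $K=0$ and size $\|H\|$. Next scale $F$ to zero, which scales the size. Finally, contract $J$ to $J^0$ in $\UU$.

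For each large $k$, Proposition \ref{rank} now gives $m$ distinct orbits. After passing to a subsequence, they do not depend on $k$. Let $x$ be one of them, and let $u_k$ be the rigid left caps provided for $x$. Since $E(u_k)\leq\alpha_k+\beta_k<e$, a subsequence converges to a left cap $u$ of $\Gamma_G$ followed by a chain of Floer cylinders. The concatenation is a spanning disk $w$ for $x$ which is homotopic to $u_k$ for large $k$. Therefore $|\CZ(x,w)|\leq n$, and $\AC_H(x,w)\geq-\beta_k$ for all large $k$. With \eqref{energy}, this gives
$$
-\|H\|^-\leq\AC_H(x,w)\leq\AC(u)\leq\|G\|^+-E(u).
$$

In case (b), the right side is less than $\|H\|^+$ by the choice of $G$. In case (a), it is less than $\|H\|^+$ unless $E(u)=0$. But then $\p_su=0$, so $u$ is identically equal to the point $u(-\infty)$, and this point is a constant orbit. That is impossible, because $u(-\infty)$ lies in the $(2n-1)$-skeleton. Thus each of the $m$ orbits has a spanning disk satisfying \eqref{window}. \qed

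\section{Proof of Theorem \ref{main}}

Let $b=\dim\Hm_*(M;\Q)$, and let $r$ be the minimal number of generators of the torsion subgroup $\mathcal T$ of $\Hm_*(M;\Z)$. Then $\rk\Hm_*(M;\Z)=b+r$. If $r=0$, Theorem \ref{fields}(b) is the assertion.

If $r\geq1$, there is a prime $p$ with $\dim(\mathcal T\otimes\F_p)=r$. The universal coefficient theorem gives $\dim\Hm_*(M;\F_p)=b+2r$. By Theorem \ref{fields}(a),
$$
N(H)\geq b+2r-1\geq b+r. \eqno\qed
$$

\begin{thebibliography}{99}

\bibitem{bx} S. Bai and G. Xu, \emph{Integral Hamiltonian Floer theory: foundations}, arXiv:2606.15847.

\bibitem{ba} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. {\bf 53} (1978), 174--227.

\bibitem{ch} Yu. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. {\bf 95} (1998), 213--226.

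\bibitem{en} M. Entov, \emph{K-area, Hofer metric and geometry of conjugacy classes in Lie groups}, Invent. Math. {\bf 146} (2001), 93--141.

\bibitem{fl} A. Floer, \emph{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. {\bf 120} (1989), 575--611.

\bibitem{fh} A. Floer and H. Hofer, \emph{Coherent orientations for periodic orbit problems in symplectic geometry}, Math. Z. {\bf 212} (1993), 13--38.

\bibitem{fhs} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. {\bf 80} (1995), 251--292.

\bibitem{fo} K. Fukaya and K. Ono, \emph{Arnold conjecture and Gromov--Witten invariant}, Topology {\bf 38} (1999), 933--1048.

\bibitem{gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. {\bf 82} (1985), 307--347.

\bibitem{hi} A. Hirschi, \emph{Properties of Gromov--Witten invariants defined via global Kuranishi charts}, arXiv:2312.03625.

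\bibitem{hs} A. Hirschi and M. Swaminathan, \emph{Global Kuranishi charts and a product formula in symplectic Gromov--Witten theory}, arXiv:2212.11797.

\bibitem{ke} E. Kerman, \emph{Hofer's geometry and Floer theory under the quantum limit}, arXiv:math/0703064.

\bibitem{lm} F. Lalonde and D. McDuff, \emph{Hofer's $L^\infty$-geometry: energy and stability of Hamiltonian flows, II}, Invent. Math. {\bf 122} (1995), 35--69.

\bibitem{lt} J. Li and G. Tian, \emph{Virtual moduli cycles and Gromov--Witten invariants of general symplectic manifolds}, in Topics in symplectic $4$-manifolds, International Press, 1998, 47--83.

\bibitem{ms} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem{mcsl} D. McDuff and J. Slimowitz, \emph{Hofer--Zehnder capacity and length minimizing Hamiltonian paths}, Geom. Topol. {\bf 5} (2001), 799--830.

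\bibitem{pss} S. Piunikhin, D. Salamon and M. Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in Contact and symplectic geometry, Cambridge University Press, 1996, 171--200.

\bibitem{po} L. Polterovich, \emph{Gromov's K-area and symplectic rigidity}, Geom. Funct. Anal. {\bf 6} (1996), 726--739.

\bibitem{schw} M. Schwarz, \emph{Cohomology operations from $S^1$-cobordisms in Floer homology}, Ph.D. thesis, ETH Z\"urich, 1995.

\end{thebibliography}

\end{document}
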